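\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{MainTh}{Theorem}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem*{Th*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\K{\mathbb K}
\newcommand\LL{\mathbb L}
\newcommand\Ct{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\eps{\varepsilon}
\newcommand\spn[1]{\langle #1\rangle}

\begin{document}

\title[Polytopes and Homotopy Type]{Convex Polytopes and the Homotopy Type\\ of Wiener--Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_\Omega$ be the C$^*$-algebra of Wiener--Hopf operators on a cone $\Omega$ with polyhedral base $P$. Alldridge determined $A_\Omega$ and $A_\Omega/\K$ up to $KK$-equivalence. We determine them up to homotopy equivalence, without stabilising or suspending. The algebra $A_\Omega$ is homotopy equivalent to the tensor product of the classical Wiener--Hopf algebra with an explicit type I algebra, and the $f$-vector of $P$ is a complete invariant of its homotopy type. For cones of equal dimension, homotopy classes of $*$-morphisms correspond bijectively to chain maps of the augmented cellular complexes which are non-negative on the empty face. If the ideals attached to the faces are to be respected, the complete invariant is the combinatorial type of $P$.
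\end{abstract}

\maketitle

\section*{INTRODUCTION}

\noindent
The Wiener--Hopf operators on the half line generate a C$^*$-algebra $A_{\R_+}$, the reduced Toeplitz algebra. It fits into the symbol sequence
\[
0\longrightarrow\K\longrightarrow A_{\R_+}\longrightarrow S=\Ct_0(\R)\longrightarrow0\ ,
\]
and it is $KK$-contractible, cf.~Cuntz \cite{cuntz}. Hence so is $A_{\R_+}\otimes D$, for every separable C$^*$-algebra $D$.

In several variables, let $\Omega\subset\R^n$ be a \emph{cone with polyhedral base} $P$. This means that, up to a linear automorphism, $\Omega=\R_+\cdot(1\times P)$ for a convex polytope $P$ of dimension $n-1$. The \emph{Wiener--Hopf algebra} $A_\Omega$ is generated by the compressions $W_f$ to $\mathbf L^2(\Omega)$ of the convolutions by $f\in\mathbf L^1(\R^n)$. Our point of departure is the following result.

\begin{Th*}[Alldridge \cite{alldridge}]
The algebra $A_\Omega$ is $KK$-contractible, and $A_\Omega/\K$ is $KK$-equivalent to $S$. Isomorphic Wiener--Hopf algebras come from combinatorially equivalent polytopes.
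\end{Th*}

The first assertion had been obtained by Buyukliev \cite{buyukliev} for exhaustible cones. Sundar \cite{sundar} later proved the vanishing of the $K$-theory for symmetric cones.

The $KK$-class of $A_\Omega$ does not even detect the dimension of $\Omega$. We shall replace $KK$-equivalence by \emph{homotopy equivalence}, written $\simeq$. That is, we ask for $*$-morphisms in both directions whose composites are joined to the identities by point-norm continuous paths of $*$-morphisms. Let $f_j$ be the number of $j$-faces of $P$, with $f_{-1}=f_{n-1}=1$, and put
\[
r_j=f_{j-1}-f_{j-2}+\dots+(-1)^jf_{-1}\ ,\qquad 0\le j\le n-1\ .
\]
In Section \ref{sec:type} we write down a C$^*$-algebra $D_P$ depending only on these numbers. It is an iterated split extension with subquotients $\Ct_0(\R^j,\K)^{r_j}$, $j<n-1$, and $\Ct_0(\R^{n-1})$.

\begin{MainTh}\label{th:split}
For every cone $\Omega$ with polyhedral base $P$,
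\[
A_\Omega\simeq A_{\R_+}\otimes D_P\qquad\text{and}\qquad A_\Omega/\K\simeq(A_{\R_+}\otimes D_P)/\K\ .
\]
\end{MainTh}

Thus the classical algebra splits off as a tensor factor, up to homotopy. Both $KK$-theoretic assertions of Alldridge's theorem follow on passing to $KK$-theory. The next theorem shows that no model can depend on less than the $f$-vector.

\begin{MainTh}\label{th:fvector}
For cones $\Omega,\Omega'$ with polyhedral bases $P,P'$, the following are equivalent:
\begin{enumerate}
\item[(i)] $P$ and $P'$ have the same $f$-vector;
\item[(ii)] $A_\Omega\simeq A_{\Omega'}$;
\item[(iii)] $A_\Omega/\K\simeq A_{\Omega'}/\K$;
\item[(iv)] (ii) or (iii) holds after tensoring with $\Ct_0(\R^k,\K)$, for some $k\ge0$.
\end{enumerate}
\end{MainTh}

In particular, $A_\Omega/\K\simeq S$ only if $n=1$. On the other hand, a cube and a triangular prism with one vertex cut off both have $8$ vertices, $12$ edges and $6$ facets. Their Wiener--Hopf algebras are therefore homotopy equivalent, although they are not isomorphic. Both theorems come from a computation of the set $[A_\Omega,A_{\Omega'}]$ of homotopy classes of $*$-morphisms.

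\begin{MainTh}\label{th:maps}
Let $\dim\Omega=\dim\Omega'$. There is a bijection, compatible with composition, from $[A_\Omega,A_{\Omega'}]$ onto the set of chain maps between the augmented cellular complexes of $P$ and $P'$ which are non-negative on the empty face. Likewise, $[A_\Omega/\K,A_{\Omega'}/\K]$ is the set of all chain maps between the unaugmented complexes.
\end{MainTh}

The combinatorial type is also a homotopy type. Each face $F$ of $\Omega$ defines an ideal $J_F\subset A_\Omega$, recalled in Section \ref{sec:comb}. Given a bijection $F\mapsto F'$ between the faces of $\Omega$ and $\Omega'$, call $\Phi:A_\Omega\to A_{\Omega'}$ \emph{facial} if $\Phi(J_F)\subset J_{F'}$ for all $F$. In a \emph{facial homotopy equivalence}, both morphisms and all members of both homotopies are required to be facial, for the given bijection, its inverse, or the identity, as appropriate.

\begin{MainTh}\label{th:facial}
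A bijection between the faces of $\Omega$ and $\Omega'$ is a lattice isomorphism if and only if it admits a facial homotopy equivalence $A_\Omega\to A_{\Omega'}$.
\end{MainTh}

An isomorphism is facial for a suitable bijection. So this weakens the hypothesis of Alldridge's second assertion and supplies a converse.

Our proofs take from \cite{alldridge} the identification of the index maps with the cellular differential. The main difficulty is to lift homotopies through the composition series. Homotopies of $*$-morphisms do not lift to extensions in general; Shulman's lifting theorem \cite{shulman} produces asymptotic morphisms. We obtain exact lifts for homotopies along which certain kernels decrease, using Blanchard's theory of $\Ct(X)$-linear extensions \cite{blanchard}. We then put arbitrary homotopies into this form by means of space-filling curves which come in from infinity. Homotopy classes of morphisms between the individual subquotients are known from the work of Segal \cite{segal} and Dadarlat--N\'emethi \cite{dn}.

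\section{CELLULAR STRUCTURE OF THE WIENER--HOPF ALGEBRA}

\noindent
We write $\LL$ and $\K$ for the bounded and the compact operators on a separable infinite-dimensional Hilbert space $H$, and $\LL(\cE)$, $\K(\cE)$ for their analogues on a Hilbert module. A dot denotes passage to the quotient by the compact operators. Indices of $K$-groups are read modulo $2$.

\subsection{Composition Series and Cellular Complex}

For a face $F$ of $\Omega$, let $\spn F$ be its span, and let $\Omega/F$ be the orthogonal projection of $\Omega$ to $F^\perp$. For $y\in\spn F$, define an operator on $\mathbf L^2(\Omega/F)$ by
\[
\pi_{F,y}(W_f)=W_g\ ,\qquad\text{where }\hat g(\xi)=\hat f(y+\xi)\text{ for }\xi\in F^\perp\ .
\]
Let $M_j$ be the disjoint union of the $f_{j-1}$ Euclidean spaces $\spn F$ with $\dim F=j$. We write $\pi_y$ for $\pi_{F,y}$ when $y$ is regarded as a point of $M_j$.

\begin{Th*}[Muhly--Renault \cite{mr}; see also \cite{aj}]
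The $\pi_y$ extend to representations of $A_\Omega$. Put $I_j=\bigcap_{y\in M_j}\ker\pi_y$ and $I_{n+1}=A_\Omega$. Then $0=I_0\subset I_1=\K\subset\dots\subset I_{n+1}$. The $\pi_y$, $y\in M_j$, identify $I_{j+1}/I_j$ with $\Ct_0(M_j,\K)$ for $j<n$, and with $\Ct_0(\R^n)$ for $j=n$.
\end{Th*}

The group $C_j=K_j(I_{j+1}/I_j)$ is free on the $j$-faces of $\Omega$. The extensions $I_{j+1}/I_{j-1}$ give connecting maps $\partial:C_j\to C_{j-1}$.

\begin{Th*}[Alldridge {\cite[Section 2]{alldridge}}]
Up to the orientation of the faces and a shift of degrees by one, $(C_*,\partial)$ is the augmented cellular chain complex of $P$. In particular, it is exact.
\end{Th*}

\subsection{Cellular Algebras}

We isolate the properties of $A_\Omega$ that will be used.

\begin{Def}
A \emph{cellular algebra of height $n$} is a C$^*$-algebra $A$ with the following data. There are ideals $0=I_0\subset\dots\subset I_{n+1}=A$, and we put $B_j=A/I_j$ and $Q_j=I_{j+1}/I_j$. There are non-empty finite disjoint unions $M_j$ of copies of Euclidean $\R^j$, and representations $\pi_y$ of $B_j$ for $y\in M_j$. These satisfy two conditions.
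\begin{enumerate}
\item[(C1)] $M_n=\R^n$ and $B_n=\Ct_0(\R^n)$, with the $\pi_y$ as evaluations. For $j<n$, the $\pi_y$ form a $*$-morphism $\pi:B_j\to\Ct_0(M_j,\LL)$ which maps $Q_j$ isomorphically onto $\Ct_0(M_j,\K)$. We denote the induced morphism by $\tau:B_{j+1}\to\Ct_0(M_j,\LL/\K)$.
\item[(C2)] For $y\in M_j$, $j<n$, there is a set $\Lambda_y\subset M_{j+1}$ with
\[
\ker\tau_y=\bigcap\nolimits_{z\in\Lambda_y}\ker\pi_z\qquad\text{and}\qquad\{|z|:z\in\Lambda_y\}=[|y|,\infty)\ .
\]
\end{enumerate}
The complex $C_*(A)$ is defined as above.
\end{Def}

Such an algebra is separable and of type I, and the $\pi_y$ are all of its irreducible representations. Note that $1\notin\tau_y(B_{j+1})$. Indeed, $\tau_y(b)=1$ would give $\|\pi_z(b)\|=1$ on the unbounded set $\Lambda_y$.

\begin{Lem}
The algebra $A_\Omega$ is cellular of height $n$.
\end{Lem}

\begin{proof}
Since $\|W_g\|\le\|\hat g\|_\infty$ and $\hat f\in\Ct_0(\R^n)$, the map $y\mapsto\pi_y(a)$ is norm continuous and vanishes at infinity. This gives (C1).

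The image of $\pi_{F,y}$ is $A_{\Omega/F}$. By the theorem of Muhly--Renault for $\Omega/F$, its compact operators are the common kernel of the representations attached to the extreme rays of $\Omega/F$. These rays come from the faces $G\supset F$ with $\dim G=\dim F+1$. Composing with $\pi_{F,y}$, we obtain the $\pi_{G,y+s}$ with $s\in\spn G\cap F^\perp$. So we may take for $\Lambda_y$ the union of these lines, one in each $\spn G$.
\end{proof}

\begin{Lem}\label{lem:K}
Let $A$ be cellular with $C_*(A)$ exact, and let $j<n$. Then $K_j(B_{j+1})=0$, and $K_{j+1}(B_{j+1})$ is a free quotient of $C_{j+1}$. Hence, if $M'$ is a finite disjoint union of copies of $\R^j$, then
\begin{enumerate}
\item[(a)] a class in $KK^1(B_{j+1},\Ct_0(M'))$ is determined by the map $C_{j+1}\to K_j(\Ct_0(M'))$ which it induces;
\item[(b)] $KK^1(B_{j+1},\Ct_0(M'\times\R))=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
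We claim that $K_{i+1}(B_i)=0$ and $K_i(B_i)=C_i/\partial C_{i+1}$. This is clear for $i=n$. If it holds for $i+1$, the six-term sequence reads
\[
0\to K_{i+1}(B_i)\to C_{i+1}/\partial C_{i+2}\xrightarrow{\ \partial\ }C_i\to K_i(B_i)\to0\ ,
\]
and $\partial$ is injective here, by exactness. This proves the claim. The group $C_{j+1}/\partial C_{j+2}$ embeds in $C_j$, so it is free. Now apply the UCT \cite[Theorem 23.1.1]{blackadar}.
\end{proof}

\subsection{Homotopy Invariance of the Filtration}

The \emph{length} $\ell(R)$ of a C$^*$-algebra $R$ is the least number of steps in a finite composition series with liminary subquotients, or $\infty$ if there is none. Subalgebras and quotients of liminary algebras are liminary, so $\ell$ does not increase on passing to subalgebras or quotients. Let $N_m(R)$ be the common kernel of the irreducible representations whose image has length at most $m$. Thus $N_0(R)=R$.

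\begin{Prop}\label{prop:length}
Every $*$-morphism $\Phi:R\to R'$ maps $N_m(R)$ into $N_m(R')$. If $A$ is cellular of height $n$, then $N_m(B_j)=I_{n+1-m}/I_j$ for $m\le n+1-j$, and $N_m(B_j)=0$ for larger $m$. Moreover, $N_m(B_j\otimes\Ct_0(\R^k,\K))=N_m(B_j)\otimes\Ct_0(\R^k,\K)$.
\end{Prop}

\begin{proof}
If $\ell(\pi'(R'))\le m$, then all irreducible images of $\pi'\Phi(R)$ have length at most $m$. So $\pi'\Phi$ vanishes on $N_m(R)$.

For the other assertions, it suffices to show that $\pi_y(A)$ and $\pi_y(A)\otimes\K$ have length $n+1-i$ when $y\in M_i$. The given filtration shows that this is an upper bound, and it is attained for $i=n$. For $i<n$, every liminary ideal of $\pi_y(A)$ lies in $\K$. By (C2), $\pi_y(A)/\K$ maps onto $\pi_z(A)$ for some $z\in M_{i+1}$. Hence $\ell(\pi_y(A)\otimes\K)\ge\ell(\pi_y(A))\ge1+\ell(\pi_z(A))$, and downward induction applies.
\end{proof}

Let $A,A'$ be cellular of the same height; primes will always refer to $A'$. By the Proposition, every $*$-morphism $\Phi:B_j\to B_j'$ preserves the filtrations, and so does every homotopy. Thus $\Phi$ induces a chain map $\Phi_*:C_{\ge j}\to C'_{\ge j}$ which depends only on its homotopy class. By (C1), $B_j'$ is a pullback for $j<n$. Therefore $\Phi$ is the same thing as a pair of $*$-morphisms
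\begin{equation}\label{eq:pair}
\phi:B_{j+1}\to B'_{j+1}\ ,\quad\rho:B_j\to\Ct_0(M_j',\LL)\qquad\text{with}\quad\dot\rho=\tau'\phi\ .
\end{equation}
Here and below, quotient maps such as $B_j\to B_{j+1}$ are suppressed.

\section{LIFTING OF HOMOTOPIES}

\subsection{Dominated Extensions}

Fix an extension $0\to Q\to E\to B\to0$ of separable nuclear C$^*$-algebras. Let $Z$ be a second countable locally compact Hausdorff space, $Z^+$ its one-point compactification, and $\cH=\cH_Z=\Ct_0(Z,H)$. All Hilbert modules are countably generated.

A \emph{cycle} over $Z$ is a $*$-morphism $c:B\to\LL(\cE)/\K(\cE)$, where $\cE$ is a Hilbert $\Ct_0(Z)$-module. We write $\cong$ for equivalence by a unitary of modules. The target of $c$ is a $\Ct(Z^+)$-algebra, and $c_z$ denotes the composite of $c$ with the map to the fibre at $z\in Z^+$. If $a\in\LL(\cE)$ lifts $c(b)$, then $\|c_z(b)\|$ is at most the infimum, over the neighbourhoods of $z$, of the supremum of the fibre norms $\|a_w\|$.

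A \emph{family} over $Z$ is a $*$-morphism $\tau:B\to\Ct_0(Z,\LL/\K)$ such that $1\notin\tau_z(B)$ for all $z$. It is a cycle on $\cH$, with $\tau_\infty=0$. A \emph{lift} of $\tau$ is a representation $\rho$ of $E$ on $\cH$ with $\dot\rho=\tau$. A lift automatically takes values in $\Ct_0(Z,\LL)$.

A cycle $c$ is \emph{dominated} by $\tau$ if $\ker c_z\supset\ker\tau_z$ for all $z\in Z^+$. A representation $\sigma:B\to\LL(\cE)$ is \emph{dominated} by $\tau$ if its fibres satisfy $\ker\sigma_z\supset\ker\tau_z$ for all $z\in Z$. For dominated cycles, we write $c\sim c'$ if $c\oplus\dot\sigma\cong c'\oplus\dot\sigma'$ for some dominated representations $\sigma,\sigma'$. These notions depend only on the kernels of the $\tau_z$.

\begin{Th*}[Blanchard {\cite[Theorem 3.2; Theorem 1.6 and the remarks following it]{blanchard}}]
Let $\mathcal A$ be a separable continuous field of nuclear C$^*$-algebras over a compact metrisable space $X$. If $\mathcal A$ contains $\Ct(X)$ unitally, then it embeds unitally and $\Ct(X)$-linearly in $\Ct(X,\mathcal O_2)$. For any $\sigma$-unital $\Ct(X)$-algebra $R$, the $\Ct(X)$-linear extensions of $\mathcal A$ by $R\otimes\K$, modulo unitary equivalence and addition of $\Ct(X)$-linearly split ones, form a group isomorphic to $\mathcal RKK^1(X;\mathcal A,R)$. In particular, this group is homotopy invariant.
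\end{Th*}

The closed span $\mathcal A$ of $\Ct(Z^+)\tau(B)$ is such a field over $Z^+$, with fibres $\tau_z(B)$. The norm in a $\Ct(Z^+)$-algebra is the supremum of the fibre norms. So dominated cycles and representations are precisely those which extend $\Ct(Z^+)$-linearly to $\mathcal A$. By the stabilisation theorem, $\sim$ is the equivalence relation in Blanchard's theorem. Embedding $\mathcal A+\Ct(Z^+)$ in $\Ct(Z^+,\mathcal O_2)$ and representing $\mathcal O_2$ on $H$, we obtain the first of the following two facts. The second is homotopy invariance.
\begin{enumerate}
\item[(B1)] There is a dominated representation $\sigma:B\to\Ct_0(Z,\LL)$ such that $\dot\sigma$ is a family with the same kernels as $\tau$.
\item[(B2)] If a cycle over $Z\times[0,1]$ is dominated by $\tau$, regarded as constant in the second variable, then its ends satisfy $c^0\sim c^1$.
\end{enumerate}

We also need a version of Voiculescu's theorem with variable kernels. The proof is that of Arveson \cite{arveson}, combined with a partition of unity as in Pimsner--Popa--Voiculescu \cite{ppv}.

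\begin{Lem}\label{lem:absorb}
If $\tau$ is a family and $\sigma$ a dominated representation, then $\tau\oplus\dot\sigma\cong\tau$. Consequently, $c\sim c'$ implies $\tau\oplus c\cong\tau\oplus c'$.
\end{Lem}

\begin{proof}
We work over $X=Z^+$. Let $0$ be the zero representation on $\cH_X$. By stabilisation, $\Sigma=(\sigma\oplus0)^{\oplus\infty}$ acts on $\cH_X$, and $\Sigma\oplus\sigma\cong\Sigma$. Let $R\subset\Ct(X,\LL)$ be the preimage of $\tau(B)+\mathbb C1$. Since $1\notin\tau_x(B)$, $\Sigma$ defines a unital representation of $R$ such that $\Sigma_x(a)=0$ whenever $a(x)$ is compact.

It suffices to find an isometry $V\in\LL(\cH_X)$ with $V^*aV-\Sigma(a)$ compact for all $a\in R$. For then $VV^*$ commutes with $R$ modulo compacts, so $\dot\Sigma$ is a direct summand of $\tau$, and $\tau\oplus\dot\sigma\cong\tau$ over $X$. This equivalence restricts to $Z$, because $\sigma(b)$ and suitable lifts of $\tau(b)$ vanish at $\infty$.

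Fix $\eta>0$, finitely many $a\in R$, and finite rank projections $p,q\in\K$. For each $x$, the unital completely positive map $a(x)\mapsto p\Sigma_x(a)p$ vanishes on the compact operators. By \cite[Lemma II.5.2]{davidson}, it is the pointwise limit of the compressions by a weakly null sequence of isometries $pH\to H$. By norm continuity, all late terms of this sequence give an approximation within $\eta/2$, for the given $a$, on one neighbourhood of $x$. Cover $X$ by $N$ such neighbourhoods, with a subordinate partition of unity $(u_i)$. Choose corresponding isometries $w_1,\dots,w_N$ successively, far out in their sequences. After a small perturbation, their ranges are orthogonal to each other and to $qH$, and $\|w_i^*a(x)w_k\|<\eta/2N$ for all $x$ and $i\ne k$. Then $v=\sum u_i^{1/2}w_i$ has range in a fixed finite-dimensional space, and
\[
v^*v=p\ ,\qquad qv=0\ ,\qquad\|v^*av-p\Sigma(a)p\|<\eta\ .
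\]

A quasicentral approximate unit gives positive finite rank operators $e_m\in\K$ with $\sum e_m^2=1$ such that $\Sigma(a)-\sum e_m\Sigma(a)e_m$ is compact for all $a\in R$. Let $p_m$ be the support of $e_m$. Apply the previous paragraph successively to $p_m$ and to projections $q_m$ increasing rapidly to $1$. We obtain $v_m$ with mutually orthogonal ranges such that
\[
\sum\nolimits_{m,k}\|v_m^*av_k-\delta_{mk}\,p_m\Sigma(a)p_m\|<\infty
\]
for $a$ in a dense sequence. The sum $V=\sum v_me_m$ converges strictly and is the required isometry.
\end{proof}

\subsection{Monotone Homotopies}

A homotopy $(\tau^t)$ of families, i.e.~a family over $Z\times[0,1]$, is \emph{monotone} if $\ker\tau_z^t\subset\ker\tau_z^s$ whenever $s\le t$. In the next lemma, kernels are taken in $E$.

\begin{Lem}\label{lem:lift}
\textup{(a)} Let $(\tau^t)$ be monotone. After reparametrisation, there are representations $\sigma^t$ dominated by $\tau^t$, and unitaries $U^t$ with $U^t(\tau^0\oplus\dot\sigma^t)U^{t*}=\tau^t$, having the following properties. The cycle $\dot\sigma^1$ is a family with the same kernels as $\tau^1$. For every lift $\rho$ of $\tau^0$,
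\[
\rho^t=U^t(\rho\oplus\sigma^t)U^{t*}
\]
is a homotopy of lifts of the $\tau^t$, with $\rho^0=\rho$ and $\ker\rho^t_z=\ker\rho_z\cap\ker\tau_z^t$.

\textup{(b)} Let $\rho$ be a lift of a family $\tau$. Let $\omega^t:E\to\Ct_0(Z,\LL)$ be a homotopy with $\omega^0=0$ and $\ker\dot\omega^t_z\supset\ker\tau_z$. Then there is a homotopy $\rho^t$ of lifts of $\tau$ with $\rho^0=\rho$ and $\ker\rho^t_z=\ker\rho_z\cap\ker\omega_z^t$.
\end{Lem}

\begin{proof}
Let $\cF=\Ct_0(Z\times(0,1],H)$. This is a module over $Z\times[0,1]$ whose restriction to $t=0$ is zero.

(a) Arrange that $\tau^t=\tau^0$ for $t\le\frac12$. Choose $\sigma$ over $Z\times[\frac12,1]$ by (B1), extend it constantly to $t\le\frac12$, and let it act on $\cF$. Over $Z\times[\frac12,1]$, the homotopy $s\mapsto\tau^{st}$ is dominated by $\tau$, by monotonicity. So $\tau^0\sim\tau$ there, by (B2). Lemma \ref{lem:absorb}, applied to the families $\dot\sigma$ and $\tau$, gives
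\[
\tau^0\oplus\dot\sigma\cong\tau\oplus\dot\sigma\cong\tau\qquad\text{over }Z\times[\tfrac12,1]\ .
\]
Over $Z\times[0,\frac12]$, the same lemma gives $\tau^0\oplus\dot\sigma\cong\tau^0$ directly.

At $t=\frac12$, the two unitaries differ by a left factor which commutes with $\tau^0$ modulo compacts. Multiply the second one by this factor, for all $t\le\frac12$. The two then glue to a unitary $U:\cH\oplus\cF\to\cH$ over $Z\times[0,1]$. Now $U^0$ is a unitary of $\cH_Z$ commuting with $\tau^0$ modulo compacts. Replacing $U^t$ by $U^t(U^{0*}\oplus1)$, we achieve $U^0=1$. The formula for the kernels holds because $\sigma^t$ is dominated by $\tau^t$, while $\rho^t$ lifts $\tau^t$ and contains $\rho$.

(b) Let $\omega$ act on $\cF$. Since $\omega^0=0$, we have $\omega(Q)\subset\K(\cF)$, and $\dot\omega$ is a cycle dominated by $\tau$. Pulling back along $(t,s)\mapsto st$ shows that $\dot\omega\sim0$, by (B2). Thus $U(\tau\oplus\dot\omega)U^*=\tau$ for some unitary $U$. Replacing $U^t$ by $U^{0*}U^t$, we achieve $U^0=1$. Put $\rho^t=U^t(\rho\oplus\omega^t)U^{t*}$.
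\end{proof}

\subsection{Enlargement of Supports}

Let $h\in E$ be strictly positive, and denote its images in quotients by the same letter. Let $Z=M\times T$, where $M$ is a finite disjoint union of Euclidean spaces and $T$ is compact and metrisable.

A \emph{gauge} is a continuous decreasing function $\eps:[0,\infty)\to(0,\infty)$ which tends to $0$. A family $\tau$ is \emph{$\eps$-large} if, for each $(y,x)\in Z$, every representation $\lambda$ of $B$ with $\|\lambda(h)\|\le\eps(|y|)$ vanishes on $\ker\tau_{y,x}$. A cycle $c$ is \emph{decaying} if $c(h)$ has a lift $a\in\LL(\cE)$ with $\|a_z\|\to0$ as $z\to\infty$. Families are decaying.

\begin{Lem}\label{lem:KK}
Let $c,c'$ be decaying cycles with the same class in $KK^1(B,\Ct_0(Z))$. Then there is a gauge $\eps$ such that every $\eps$-large family dominates $c$ and $c'$, and $c\sim c'$ with respect to it.
\end{Lem}

\begin{proof}
Choose $\eps$ so that $\eps(|y|)$ bounds the lifts of $c(h)$ and $c'(h)$ at $(y,x)$, and so that $\eps(1)\ge\|h\|$. Let $\tau$ be $\eps$-large. Consider the proper map
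\[
g:O=\{(y,x,t)\in Z\times[0,1]:t|y|<1\}\to Z\ ,\qquad g(y,x,t)=\Bigl(\frac y{1-t|y|},x\Bigr)\ .
\]
Regard $g^*c$ and $g^*c'$ as cycles over $Z\times[0,1]$, on modules which vanish outside $O$. Since $g$ does not decrease $|y|$, the pulled back lifts are again bounded by $\eps(|y|)$. So these cycles are dominated by $\tau$.

By (B2), we may replace $c,c'$ by the ends at $t=1$. These are the transports of $c,c'$ along a homeomorphism of $Z$ with $O_1=\{|y|<1\}\times T$. They have the same class in $KK^1(B,\Ct_0(O_1))=\mathrm{Ext}(B,\Ct_0(O_1))$ \cite[Section 17.6]{blackadar}. Hence they become unitarily equivalent after adding representations on Hilbert $\Ct_0(O_1)$-modules. Such representations are dominated, because $\tau_z$ is injective for $z\in O_1$.
\end{proof}

Now let $A,A'$ be cellular of height $n$, and let $h\in A$ be strictly positive. For $1\le j\le n$, let $Y$ be the one-point compactification of $M_j\sqcup\dots\sqcup M_n$. Put $\pi_\infty=0$, and let the characters act on $H$ as multiples of a fixed rank one projection. Then $z\mapsto\pi_z(b)$ is norm continuous on $Y$ for $b\in B_j$.

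\begin{Lem}\label{lem:peano}
For every gauge $\delta$ there is a path $\gamma:[0,\infty]\to Y$ with $\gamma(\infty)=\infty$ and
\[
\gamma([r+2,\infty])\supset\{z\in Y:\|\pi_z(h)\|\le\delta(r)\}\qquad\text{for all }r\ge0\ .
\]
Hence every representation $\lambda$ of $B_j$ with $\|\lambda(h)\|\le\delta(r)$ vanishes on $\bigcap_{s\ge r+2}\ker\pi_{\gamma(s)}$.
\end{Lem}

\begin{proof}
The continuous function $\|\pi_z(h)\|$ vanishes only at $\infty$. So there are $R_m\ge0$ with $R_m\to\infty$ such that $\|\pi_z(h)\|\le\delta(\max(m-3,0))$ implies $|z|\ge R_m$. Since $j\ge1$, the set $\{|z|\ge R_m\}\cup\{\infty\}$ is a finite wedge of balls or spheres. Let $\gamma|_{[m,m+1]}$ be a loop at $\infty$ with exactly this image. Given $r$, the loop with $m=\lceil r\rceil+2$ covers the required set. For the last assertion, $\ker\lambda$ is an intersection of kernels $\ker\pi_z$ with $\|\pi_z(h)\|\le\|\lambda(h)\|$.
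\end{proof}

The following proposition is the key step. It makes up for the absence of direct sums of morphisms into the unstable algebras $B_j'$.

\begin{Prop}\label{prop:enlarge}
Let $1\le j\le n$, let $\phi:B_j\to\Ct(T,B_j')$ be a $*$-morphism, and let $\eps$ be a gauge. There is a homotopy $\phi^t$ with $\phi^0=\phi$ such that the families $\tau'\phi^t$ over $M'_{j-1}\times T$ satisfy the following: the homotopy $\tau'\phi^t$ is monotone, $\tau'\phi^1$ is $\eps$-large, and $\ker\tau'_y\phi_x^1$ does not depend on $x\in T$.
\end{Prop}

\begin{proof}
We use downward induction on $j$. For $j=n$, the morphism $\phi$ is given by based maps $\alpha_x:Y\to Y$ of the $n$-sphere. By (C2), $\ker\tau_y'\phi_x$ consists of the functions vanishing on $\alpha_x(\Lambda_y)$. Choose a gauge $\delta\ge\eps$ with $h(\alpha_x(z))\le\delta(|z|)$ for all $x,z$, and take $\gamma$ from Lemma \ref{lem:peano}. Then
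\begin{equation}\label{eq:swallow}
\alpha_x(\{|z|\ge r\})\subset\gamma([r+2,\infty])\qquad\text{for all }x\in T,\ r\ge0\ .
\end{equation}
Put $\alpha^\infty_x=\alpha_x$, and for $0\le R<\infty$ define
\[
\alpha_x^R(z)=\begin{cases}
\alpha_x(z)&|z|\le R\ ,\\
\alpha_x\bigl(z/(R+1-|z|)\bigr)&R\le|z|\le R+1\ ,\\
\gamma\bigl((R+2)/(|z|-R-1)\bigr)&R+1\le|z|\le R+2\ ,\\
\gamma(|z|)&R+2\le|z|\ .
\end{cases}
\]
The value at $|z|=R+1$ is $\infty$. The values for $|z|\ge R$ lie in $\gamma([R+2,\infty])$, so $\alpha^R$ is a based homotopy which is continuous also at $R=\infty$.

Let $d=|y|$, and recall that $|z|$ runs through $[d,\infty)$ on $\Lambda_y$. The last two lines of the definition therefore contribute exactly the set $\gamma([\max(d,R+2),\infty])$ to $\alpha^R_x(\Lambda_y)$, up to the point $\infty$. By \eqref{eq:swallow} with $r=\max(d,R)$, this set contains both the contribution of the second line and $\alpha_x(\Lambda_y\cap\{|z|\ge R\})$. Hence
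\[
\alpha_x^R(\Lambda_y)\cup\{\infty\}=\alpha_x(\Lambda_y)\cup\gamma([\max(d,R+2),\infty])\ .
\]
These sets increase as $R$ decreases from $\infty$ to $0$. For $R=0$ we obtain $\gamma([\max(d,2),\infty])$, again by \eqref{eq:swallow}. This set is independent of $x$ and contains $\gamma([d+2,\infty])$. The case $j=n$ follows.

Let $j<n$, and write $\phi=(\bar\phi,\rho)$ as in \eqref{eq:pair}. Choose a gauge $\delta\ge\eps$ with $\|\rho_{z,x}(h)\|\le\delta(|z|)$ for $z\in M_j'$ and $x\in T$. Take $\gamma$ from Lemma \ref{lem:peano}, put $\omega_s=\pi_{\gamma(s)}$, and choose a gauge $\eps'$ with $\|\omega_s(h)\|\le\eps'(s)$. Note that $\omega_s(Q_j)\subset\K$. We deform $\phi$ in two stages.

First, apply the induction hypothesis to $\bar\phi$ and $\eps'$, and lift the resulting homotopy $\bar\phi^t$ by Lemma \ref{lem:lift}(a). The kernels of the lifts at $(z,x)$ decrease. They end at $\ker\rho_{z,x}\cap L_z$, where $L_z=\ker\tau_z'\bar\phi_x^1$ is independent of $x$.

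Second, keep $\bar\phi^1$ fixed, and apply Lemma \ref{lem:lift}(b) with $\omega^t_{z,x}=\omega_{|z|+1/t-1}$. This is permitted, since $\|\omega^t_{z,x}(h)\|\le\eps'(|z|)$ and $\tau'\bar\phi^1$ is $\eps'$-large.

For $y\in M'_{j-1}$, (C2) says that $\ker\tau_y'\phi_x^t$ is the intersection of the kernels of the lifts over $z\in\Lambda_y$. So it decreases during the first stage. At time $t$ of the second stage, it equals
\[
\bigcap_{z\in\Lambda_y}(\ker\rho_{z,x}\cap L_z)\ \cap\bigcap_{s\ge|y|+1/t-1}\ker\omega_s\ ,
\]
which decreases as well. At $t=1$, the last intersection is annihilated by every representation $\lambda$ with $\|\lambda(h)\|\le\delta(|y|)$. This proves $\eps$-largeness. It applies in particular to the $\rho_{z,x}$ with $z\in\Lambda_y$. Their kernels may therefore be omitted from the formula, and what remains is independent of $x$.
\end{proof}

\section{PROOF OF THE MAIN THEOREMS}

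\subsection{Homotopy Classes of Morphisms}

We first consider the subquotients. For a connected finite based CW complex $X$, the homotopy groups of the space of $*$-morphisms $\Ct_0(X\setminus\mathrm{pt})\to\K$ are the reduced connective $K$-homology groups of $X$ \cite{segal,dn}. Moreover, stabilising the domain does not change homotopy classes of morphisms into a stable algebra.

For $1\le j<n$, take $X=M_j^+$, a wedge of $j$-spheres. The $j$th group is free abelian on these spheres. It follows that $[Q_j,Q_j']$ is a free abelian group of the same rank as $\mathrm{Hom}(C_j,C_j')$. The inclusions of the spheres show that the natural homomorphism between the two is onto. Thus
\begin{equation}\label{eq:segal}
[Q_j,Q_j']\longrightarrow\mathrm{Hom}(C_j,C_j')\quad\text{is bijective for }j\ge1\ .
\end{equation}
For $j=n$, this is the classification of self-maps of the $n$-sphere by their degree. For $j=0$, the map is a bijection onto the non-negative integer matrices.

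\begin{Th}\label{th:general}
Let $A,A'$ be cellular of height $n\ge1$, with $C_*(A)$ exact, and let $0\le j\le n$. Then $\Phi\mapsto\Phi_*$ is a bijection from $[B_j,B_j']$ onto the set of chain maps $C_{\ge j}\to C'_{\ge j}$, these being required to be non-negative in degree $0$ if $j=0$.
\end{Th}

\begin{proof}
The case $j=n$ is \eqref{eq:segal}. Let $j<n$, assume the result for $j+1$, and write $E=B_j$, $Q=Q_j$, $B=B_{j+1}$, $M'=M_j'$.

We begin with a remark. A $*$-morphism $\chi:Q\to\Ct_0(M'\times T,\K)$ acts non-degenerately, and by compact operators, on the submodule $\cE_\chi=\overline{\chi(Q)\cH}$. So it extends uniquely to a representation $\rho_\chi$ of $E$ on $\cE_\chi$. Each fibre of $\rho_\chi$ is a direct sum of representations $\pi_z$, $z\in M_j$. Since $\chi$ vanishes at infinity, these $z$ leave every compact set as the base point tends to infinity. Hence $\dot\rho_\chi$ is a decaying cycle.

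\emph{Surjectivity.} Let $g$ be a chain map as in the statement. Choose $\phi:B\to B'_{j+1}$ inducing $g$ in degrees $>j$, and $\chi:Q\to Q_j'$ inducing $g_j$. By naturality of connecting maps, the cycles $\dot\rho_\chi$ and $\tau'\phi$ induce $g_j\partial$ and $\partial'g_{j+1}$ on $C_{j+1}$. By Lemma \ref{lem:K}(a), they have the same class in $KK^1(B,\Ct_0(M'))$.

Take $\eps$ from Lemma \ref{lem:KK}, and then $\phi^t$ from Proposition \ref{prop:enlarge}. With respect to the $\eps$-large family $\tau'\phi^1$, we have $\dot\rho_\chi\sim\tau'\phi$. We also have $\tau'\phi\sim\tau'\phi^1$, by monotonicity and (B2). Lemma \ref{lem:absorb} now gives
\[
\tau'\phi^1=U(\dot\rho_\chi\oplus\dot\sigma)U^*
\]
for some representation $\sigma$ of $B$ and some unitary $U$. By \eqref{eq:pair}, the pair $(\phi^1,U(\rho_\chi\oplus\sigma)U^*)$ is a $*$-morphism $E\to B_j'$. On $Q$, it is $U(\chi\oplus0)U^*$. So it induces $g$.

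\emph{Injectivity.} Let $\Phi_i=(\phi_i,\rho_i)$, $i=0,1$, induce the same chain map. By induction, there is a homotopy $(\phi_x)_{x\in[0,1]}$ from $\phi_0$ to $\phi_1$. Apply Proposition \ref{prop:enlarge} with $T=[0,1]$. After composition with $\tau'$, the three paths
\[
t\mapsto\phi_0^t\ ,\qquad x\mapsto\phi_x^1\ ,\qquad t\mapsto\phi_1^t
\]
are monotone. By Lemma \ref{lem:lift}(a), we can deform $\Phi_0$ along the first two and $\Phi_1$ along the third. Thus we may assume $\phi_0=\phi_1=\phi$, so that $\rho_0$ and $\rho_1$ are lifts of one family $\theta=\tau'\phi$.

By \eqref{eq:segal}, or its counterpart for $j=0$, there is a homotopy $\chi$ from $\rho_0|_Q$ to $\rho_1|_Q$, which we parametrise by $[1,2]$. Let $\cE\subset\cH_{M'\times[0,3]}$ consist of the sections whose restriction to $M'\times[1,2]$ lies in $\cE_\chi$. Let $E$ act on $\cE$ by $\rho_0$ over $[0,1]$, by $\rho_\chi$ over $[1,2]$, and by $\rho_1$ over $[2,3]$. These actions agree at $1$ and $2$, by uniqueness of the extension from $Q$. We obtain a representation $\rho$ whose ends are $\rho_0$ and $\rho_1$, both on $\cH_{M'}$. It maps $Q$ into $\K(\cE)$, as one sees by factoring an element of $Q$ into three factors.

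Since $\dot\rho_0=\dot\rho_1=\theta$, identifying the two ends turns $\dot\rho$ into a decaying cycle $c$ over $M'\times\mathbb S^1$. Explicitly, $c(b)$ is represented by any compact perturbation of $\rho(e)$ whose ends agree, where $e\in E$ lifts $b$. At the base point of $\mathbb S^1$, $c$ restricts to $\theta$. By Lemma \ref{lem:K}(b), this restriction is injective on $KK^1(B,\Ct_0(M'\times\mathbb S^1))$. So $c$ has the same class as the family $\theta$, taken constant along $\mathbb S^1$.

Choose $\eps$ for these two cycles by Lemma \ref{lem:KK}. Apply Proposition \ref{prop:enlarge} once more, to $\phi$ and $\eps$, and put $\theta^1=\tau'\phi^1$. Let $\sigma=\sigma^1$ and $U=U^1$ be given by Lemma \ref{lem:lift}(a). Then $\Phi_i$ is homotopic to
\[
\bigl(\phi^1,\,U(\rho_i\oplus\sigma)U^*\bigr)\ ,\qquad i=0,1\ .
\]
The family $\dot\sigma$ has the same kernels as $\theta^1$, so it is $\eps$-large, and $c\sim\theta$ with respect to it. Lemma \ref{lem:absorb} yields $c\oplus\dot\sigma\cong\theta\oplus\dot\sigma\cong\theta^1$ over $M'\times\mathbb S^1$. Let $V$ implement this equivalence, and let $V_0$ be its value at the base point. The unitary $UV_0^*$ commutes with $\theta^1$ modulo compacts. Replacing $V$ by $UV_0^*V$, we may assume $V_0=U$.

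Pulled back to $M'\times[0,3]$, the representation $V(\rho\oplus\sigma)V^*$ is a homotopy of lifts of $\theta^1$. It runs from $U(\rho_0\oplus\sigma)U^*$ to $U(\rho_1\oplus\sigma)U^*$. Hence $\Phi_0$ and $\Phi_1$ are homotopic.
\end{proof}

Theorem \ref{th:maps} consists of the cases $j=0$ and $j=1$ for Wiener--Hopf algebras.

\subsection{The Homotopy Type of $A_\Omega$}\label{sec:type}

\begin{Prop}\label{prop:equiv}
Let $A,A'$ be cellular of height $n\ge1$. Assume that their complexes are exact, have the same ranks, and have rank one in degree $0$. Then $B_j\simeq B_j'$ for all $j$.
\end{Prop}

\begin{proof}
A bounded exact complex of finitely generated free abelian groups is a direct sum of shifted copies of $\mathrm{id}:\Z\to\Z$, and the ranks determine the multiplicities. So there is a chain isomorphism $g:C_*\to C_*'$. Changing its sign if necessary, we have $g_0=1$. By Theorem \ref{th:general}, $g$ and $g^{-1}$ are induced by $*$-morphisms, whose composites are homotopic to the identities. These morphisms and homotopies pass to the quotients, by Proposition \ref{prop:length}.
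\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fvector}]
Proposition \ref{prop:equiv} shows that (i) implies (ii) and (iii), and either of these implies (iv). By Proposition \ref{prop:length}, the groups $K_*(N_{m-1}(R)/N_m(R))$, $m\ge1$, are homotopy invariants of a C$^*$-algebra $R$. For $R=A_\Omega\otimes\Ct_0(\R^k,\K)$, their ranks are $f_{n-1},\dots,f_0,f_{-1},0,\dots$. For $R=(A_\Omega/\K)\otimes\Ct_0(\R^k,\K)$, they are $f_{n-1},\dots,f_0,0,\dots$. Either sequence determines $n$ and the $f$-vector. So (iv) implies (i).
\end{proof}

We now construct $D_P$. By exactness, $r_j$ is the rank of $\partial:C_{j+1}\to C_j$. Hence $r_j\ge1$ and $r_0=r_{n-1}=1$. Let $M_j^D$ consist of $r_j$ copies of $\R^j$, and put $D_{n-1}=\Ct_0(\R^{n-1})$.

Suppose that $D_{j+1}$ and its representations $\pi_z$, $z\in M^D_{j+1}$, have been defined. For $y\in M_j^D$, let $\Lambda^D_y$ be the union of the lines $\{y\}\times\R$ in all components of $M^D_{j+1}$. Let $\sigma_y$ be the direct sum of the $\pi_z$ over those $z\in\Lambda_y^D$ whose last coordinate is rational. By uniform continuity, this defines $\sigma:D_{j+1}\to\Ct_0(M_j^D,\LL)$. Put
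\[
D_j=\{(a,b)\in\Ct_0(M^D_j,\LL)\oplus D_{j+1}:\dot a=\dot\sigma(b)\}\ ,\qquad\pi_y(a,b)=a(y)\ ,
\]
and finally $D_P=D_0$. Each point of $\Lambda_y^D$ is a limit of distinct rational points, so $\|\dot\sigma_y(b)\|=\sup_{z\in\Lambda^D_y}\|\pi_z(b)\|$. Thus $D_P$ is cellular of height $n-1$.

\begin{proof}[Proof of Theorem \ref{th:split}]
Denote the ideals and subquotients of $D_P$ by $I_j^D$ and $Q_j^D$. Filter $A'=A_{\R_+}\otimes D_P$ by $I_j'=\K\otimes I_j^D+A_{\R_+}\otimes I_{j-1}^D$. Then
\[
Q_j'=(\K\otimes Q_j^D)\oplus(S\otimes Q^D_{j-1})\ ,\qquad M_j'=M_j^D\sqcup(\R\times M^D_{j-1})\ .
\]
The representations $\mathrm{id}\otimes\pi_y$ and $\mathrm{ev}_s\otimes\pi_y$ satisfy (C1). They satisfy (C2) with
\[
\Lambda'_y=\Lambda_y^D\sqcup(\R\times\{y\})\ ,\qquad\Lambda'_{(s,y)}=\{s\}\times\Lambda^D_y\ ,
\]
where $\Lambda_y^D$ is empty for $y\in M^D_{n-1}$. For the first formula, one uses $\K\otimes\K=(\K\otimes\pi_y(D_P))\cap(A_{\R_+}\otimes\K)$. So $A'$ is cellular of height $n$. The rank of $C_j'$ is $r_j+r_{j-1}=f_{j-1}$, with $r_{-1}=r_n=0$.

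Write $C_j'=X_j\oplus Y_j$ according to the two summands of $Q_j'$. The component $Y_j\to X_{j-1}$ of $\partial'$ is the connecting map of the symbol sequence of $A_{\R_+}$ tensored with $Q^D_{j-1}$. Hence it is bijective. By surjectivity, every cycle in $C'_j$ is homologous to one in $Y_j$. By injectivity, such a cycle is zero. So $C'_*$ is exact, and Proposition \ref{prop:equiv} applies, with $I_1'=\K$.
\end{proof}

\subsection{The Combinatorial Type of $P$}\label{sec:comb}

For a face $F$ of $\Omega$, let $J_F=\bigcap_{y\in\spn F}\ker\pi_{F,y}$ and $E_F=A_\Omega/J_F$. Taking symbols of product form, we see that
\[
E_F=\Ct_0(\spn F)\otimes A_{\Omega/F}\ .
\]
Its irreducible representations are the $\pi_{G,y}$ with $G\supset F$. For $F\ne\Omega$, put $Q_F=\Ct_0(\spn F,\K)$ and $B_F=E_F/Q_F$. We say that $G$ \emph{covers} $F$ if $G\supset F$ and $\dim G=\dim F+1$.

\begin{proof}[Proof of Theorem \ref{th:facial}]
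Let $\Phi$ be a facial homotopy equivalence. By Theorem \ref{th:fvector}, the cones have equal dimension, and $\Phi_*$ is a chain isomorphism. The representations $\pi'_{F',y}\Phi$ factor through $E_F$. So the coefficient of $F'$ in $\Phi_*(G)$ vanishes unless $G\supset F$. Since it is non-zero for some $G$ with $\dim G=\dim F'$, we get $\dim F\le\dim F'$. By symmetry, equality holds, and therefore $\Phi_*$ is diagonal. A diagonal chain isomorphism preserves the non-vanishing of incidence numbers. Hence the bijection preserves the covering relation in both directions, and it is a lattice isomorphism.

Conversely, let $F\mapsto F'$ be a lattice isomorphism. We claim that facial homotopy classes of facial morphisms correspond bijectively to diagonal chain maps which are non-negative in degree $0$. To see this, we follow the proofs of Proposition \ref{prop:enlarge} and Theorem \ref{th:general} one face at a time. A morphism $B_j\to B_j'$ is called facial if it respects the ideals of the faces of dimension at least $j$.

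Let $\phi:B_{j+1}\to B'_{j+1}$ be facial, and let $\dim F=j$. Over the component $\spn{F'}$ of $M_j'$, the family $\tau'\phi$ factors through $B_F$, by (C2). A facial morphism over $\phi$ is precisely a choice, for each such $F$, of a lift of this family to $E_F$. We therefore apply Lemmas \ref{lem:absorb}--\ref{lem:KK} over $\spn{F'}$ to the extension
\[
0\to Q_F\to E_F\to B_F\to0\ ,
\]
and we understand largeness over $\spn{F'}$ to refer to representations of $B_F$. All lifts so produced are facial. Two points remain to be checked.

In Proposition \ref{prop:enlarge}, the case $j=n$ is unchanged. For $j<n$, use over each component $\spn{G'}$ of $M_j'$ its own path, given by Lemma \ref{lem:peano} for the union of the spaces $\spn{G_1}$, $G_1\supset G$. The representations added over $\spn{G'}$ then factor through $E_G$. Let $y\in\spn{F'}$, where $\dim F=j-1$. For \emph{every} $G$ covering $F$, the set $\Lambda_y$ meets $\spn{G'}$ in a line at distance $|y|$ from the origin. So the computation of kernels applies to each $G$ separately. Every irreducible representation of $B_F$ factors through one of these $E_G$, which gives largeness.

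In Theorem \ref{th:general}, Lemma \ref{lem:K} is now needed for $B_F=\Ct_0(\spn F)\otimes(A_{\Omega/F}/\K)$. It follows from that lemma for $A_{\Omega/F}$, with $C_{j+1}$ replaced by the span of the faces covering $F$. The required equality of connecting maps on this span is the $F'$-component of $g_j\partial=\partial'g_{j+1}$, since $g$ is diagonal. Finally, \eqref{eq:segal} is applied to $[Q_F,Q_{F'}]$. This proves the claim.

Barycentric subdivision turns the lattice isomorphism into a homeomorphism $P\to P'$ which maps faces to faces. This induces a diagonal chain isomorphism $g$ with $g_0=1$. By the claim, $g$ and $g^{-1}$ are induced by facial morphisms, and their composites are facially homotopic to the identities.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alldridge} \textsc{A.~Alldridge}, Convex Polytopes and the Index of Wiener--Hopf Operators, \textit{J. Operator Theory} \textbf{65}(2011), no.~1, 145--155.

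\bibitem{aj} \textsc{A.~Alldridge, T.R.~Johansen}, Spectrum and Analytical Indices of the C$^*$-Algebra of Wiener--Hopf Operators, \textit{J. Funct. Anal.} \textbf{249}(2007), no.~2, 425--453.

\bibitem{arveson} \textsc{W.~Arveson}, Notes on Extensions of C$^*$-Algebras, \textit{Duke Math. J.} \textbf{44}(1977), no.~2, 329--355.

\bibitem{blackadar} \textsc{B.~Blackadar}, \textit{$K$-Theory for Operator Algebras}, 2nd edition, Cambridge University Press, Cambridge, 1998.

\bibitem{blanchard} \textsc{E.~Blanchard}, Subtriviality of Continuous Fields of Nuclear C$^*$-Algebras (with an appendix by E.~Kirchberg), \textit{J. Reine Angew. Math.} \textbf{489}(1997), 133--149.

\bibitem{buyukliev} \textsc{N.P.~Buyukliev}, $K$-Theory of the C$^*$-Algebra of Multivariable Wiener--Hopf Operators Associated with some Polyhedral Cones in $\R^n$, \textit{Annuaire Univ. Sofia Fac. Math. Inform.} \textbf{91}(1997), no.~1--2, 115--125.

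\bibitem{cuntz} \textsc{J.~Cuntz}, $K$-Theory and C$^*$-Algebras, pp.~55--79 in: Lect. Notes Math. \textbf{1046}, Springer-Verlag, Berlin, 1984.

\bibitem{dn} \textsc{M.~Dadarlat, A.~N\'emethi}, Shape Theory and (Connective) $K$-Theory, \textit{J. Operator Theory} \textbf{23}(1990), no.~2, 207--291.

\bibitem{davidson} \textsc{K.R.~Davidson}, \textit{C$^*$-Algebras by Example}, Fields Institute Monographs \textbf{6}, Amer. Math. Soc., Providence, 1996.

\bibitem{mr} \textsc{P.S.~Muhly, J.N.~Renault}, C$^*$-Algebras of Multivariable Wiener--Hopf Operators, \textit{Trans. Amer. Math. Soc.} \textbf{274}(1982), no.~1, 1--44.

\bibitem{ppv} \textsc{M.~Pimsner, S.~Popa, D.~Voiculescu}, Homogeneous C$^*$-Extensions of $C(X)\otimes K(H)$. Part I, \textit{J. Operator Theory} \textbf{1}(1979), no.~1, 55--108.

\bibitem{segal} \textsc{G.~Segal}, $K$-Homology Theory and Algebraic $K$-Theory, pp.~113--127 in: Lect. Notes Math. \textbf{575}, Springer-Verlag, Berlin, 1977.

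\bibitem{shulman} \textsc{T.~Shulman}, Homotopy Lifting, Asymptotic Homomorphisms, and Traces, arXiv:2311.06677.

\bibitem{sundar} \textsc{S.~Sundar}, On the Wiener--Hopf Compactification of a Symmetric Cone, arXiv:1606.03210.

\end{thebibliography}
\end{document}
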